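\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dn}[1]{\partial #1/\partial\mathbf{n}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Loops for indefinite concave-convex problems]{Loops of nonnegative solutions for indefinite concave-convex problems in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $-\Delta u=\lambda a(x)f(u)+b(x)g(u)$, with Dirichlet or Neumann boundary condition, has a loop of nonnegative solutions through $(\lambda,u)=(0,0)$. The loop is a continuum without cut points that has two distinct ends at the origin. The growth of $g$ may be any subcritical one, the nodal set of $a$ is arbitrary, $f$ need not behave like a power, and $b$ ranges over an open dense set of continuous weights. The Neumann case $\int_\Omega b\geq0$, previously known for pure powers, is included. If $f$ is nearly linear, the nontrivial solutions on the loop are positive, even when $b$ changes sign. One ingredient is an {\it a priori} bound for all subcritical exponents which needs no information on the negative part of $b$.
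\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\geq1$. We study the problem
\[
\begin{cases}
-\Delta u=\lambda a(x)f(u)+b(x)g(u) & \text{in }\Omega,\\
\cB u=0 & \text{on }\partial\Omega,
\end{cases}
\leqno{(P)}
\]
under the following standing assumptions:
\begin{itemize}
\item $\cB u=u$ (Dirichlet) or $\cB u=\dn{u}$ (Neumann), with $\mathbf n$ the outer normal;
\item $\lambda\in\R$, $a,b\in C(\Ob)$, and $a$ takes both signs;
\item $f,g\in C([0,\infty))$ vanish at $0$, $f>0$ on $(0,\infty)$, and
\end{itemize}
\begin{equation}\label{cc}
\lim_{s\to0^+}\frac{f(s)}{s}=\lim_{s\to\infty}\frac{g(s)}{s}=\infty,\qquad
\lim_{s\to0^+}\frac{g(s)}{s}=\lim_{s\to\infty}\frac{f(s)}{s}=0 .
\end{equation}
The model is $f(s)=s^q$, $g(s)=s^p$ with $0<q<1<p$, which goes back to \cite{ABC}. Solutions are nonnegative and belong to $W^{2,k}(\Omega)$ for all $k<\infty$. We call $u$ \emph{positive}, and write $u\gg0$, if $u>0$ in $\Omega$ and $\dn{u}<0$ on $\partial\Omega$ (Dirichlet), or if $u>0$ on $\Ob$ (Neumann). By \eqref{cc}, the problem cannot be linearized at $u=0$, and nontrivial solutions may fail to be positive.

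For nonlinearities that are smooth at $0$, loops were found by L\'opez-G\'omez and Molina-Meyer \cite{LGMM} and by Brown \cite{Br}. For the model case of $(P)$ with Neumann condition they are due to Ramos Quoirin and Umezu \cite{RQU1,RQU2}. The closest work to ours is that of Kaufmann, Ramos Quoirin and Umezu \cite[Theorems 1.1 and 1.2]{KRQU}. They obtain a bounded subcontinuum of solutions which touches the line $u=0$ only at $(0,0)$, leaves this point towards both $\lambda>0$ and $\lambda<0$, and contains a positive solution with $\lambda=0$. Besides conditions $(A_\pm)$ below, they require the following.
\begin{enumerate}
\item[(a)] The sets $\{a>0\}$ and $\{a<0\}$ have finitely many components.
\item[(b)] $f$ and $g$ are $C^1$, and $s^{1-q}f'(s)$ at $0$ and $g(s)/s^p$ at $\infty$ have finite positive limits, with $p$ subcritical.
\item[(c)] Unless $\cB u=u$ and $b>0$ on $\Ob$: $f(s)/s^q$ is nonincreasing, $g(s)/s$ is increasing, $b^+$ behaves like $\operatorname{dist}(\cdot,\partial\{b>0\})^\gamma$, and $p<\frac{N+1+\gamma}{N-1}$ if $N>2$.
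\item[(d)] In the Neumann case, $\int_\Omega b<0$ and $g$ is asymptotic to a power at $0$.
\end{enumerate}
They point out in \cite[Remark 1.3]{KRQU} that their method breaks down when $\int_\Omega b\geq0$, and that the treatment of this case in \cite{RQU2} depends on homogeneity. Their positivity result needs $f(s)=s^q$ and $b\geq0$.

We remove or weaken each of (a)--(d), and we strengthen the conclusion. Put $p_S=\frac{N+2}{N-2}$ if $N>2$, and $p_S=\infty$ otherwise. Our growth condition is
\begin{equation}\label{rv}
\lim_{s\to\infty}\frac{g(ts)}{g(s)}=t^p\quad\text{for all }t>0,\quad\text{where }1<p<p_S .
\end{equation}
The conditions on the weights are these.
\begin{itemize}
\item[$(A_\pm)$] There is a point of $\Omega$ at which $\pm a>0$ and $b>0$.
\item[$(R_b)$] Near each zero $x_0$ of $b$ in the closure of $\{b>0\}$ we have $b^+=\beta\,(\rho^+)^\gamma$, where $\gamma>0$, $\beta$ is continuous and positive, $\rho$ is $C^1$, and $\nabla\rho(x_0)\neq0$. If $x_0\in\partial\Omega$, then either $\frac{\partial\rho}{\partial\mathbf n}(x_0)=0$, or $\rho=0$ on $\partial\Omega$ near $x_0$.
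\end{itemize}
Condition $(R_b)$ says nothing about $b^-$ and does not involve $p$.

We write $\|\cdot\|$ for the sup norm. We work in $X=\R\times C(\Ob)$ with $|(\lambda,u)|=|\lambda|+\|u\|$, and set $O=(0,0)$. On sets of solutions this topology agrees with that of $\R\times C^1(\Ob)$. Let
\[
\cS=\{(\lambda,u): u\text{ solves }(P)\text{ and }u>0\text{ in }\{x\in\Omega:\lambda a(x)>0\}\}.
\]
This set contains all positive solutions, and $O$ is its only point with $u\equiv0$. A \emph{continuum} is a compact connected set. A \emph{loop} is a continuum $\cC\subset\cS$ with $O\in\cC$ such that:
\begin{itemize}
\item[(L1)] $\cC\setminus\{z\}$ is connected for every $z\in\cC$;
\item[(L2)] for some $r>0$, the set $\{z\in\cC:0<|z|\leq r\}$ is the union of two disjoint relatively closed sets $\mathcal E^\pm$, called the \emph{ends}, and each $\mathcal E^\pm\cup\{O\}$ contains a continuum joining $O$ to $\{|z|=r\}$.
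\end{itemize}
The properties stated in \cite{KRQU} can be satisfied by an arc, whereas (L1) says that the continuum does close up.

\begin{theorem}\label{T1}
Assume \eqref{rv}, $(A_+)$, $(A_-)$ and $(R_b)$. In the Neumann case assume also that $\int_\Omega b<0$, and that $g\in C^1([0,s_0])$ and $g>0$ on $(0,s_0]$ for some $s_0>0$. Then $\cS$ contains a loop $\cC$ with the following properties.
\begin{enumerate}
\item[(i)] One end lies in $\{\lambda>0\}$ and the other in $\{\lambda<0\}$.
\item[(ii)] The projection of $\cC$ on the $\lambda$-axis is an interval $[\Lambda_-,\Lambda_+]$ with $\Lambda_-<0<\Lambda_+$. The loop contains at least two nontrivial solutions for every $\lambda\in(\Lambda_-,\Lambda_+)\setminus\{0\}$, and a positive solution for $\lambda=0$.
\end{enumerate}
\end{theorem}

Next we turn to the Neumann problem with $\int_\Omega b\geq0$. The case $\int_\Omega a>0$ reduces to the one below on replacing $(\lambda,a)$ by $(-\lambda,-a)$.

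\begin{theorem}\label{T2}
Let $\cB u=\dn{u}$ and $\int_\Omega a<0\leq\int_\Omega b$. Assume \eqref{rv}, $(A_+)$ and $(R_b)$. Assume also that $g\in C^1((0,\infty))$, $g'>0$, and
\begin{equation}\label{ro}
f(ts)/f(s)\to1\quad\text{as }t\to1,\ s\to0^+ .
\end{equation}
Then $\cS$ contains a loop $\cC$ with $\cC\setminus\{O\}\subset\{\lambda>0\}$. Its projection is an interval $[0,\Lambda_+]$, and it contains at least two nontrivial solutions for every $\lambda\in(0,\Lambda_+)$.
\end{theorem}

For most weights, $(R_b)$ is not needed either.

\begin{theorem}\label{T3}
Drop $(R_b)$ from the hypotheses of Theorem \ref{T1} (respectively \ref{T2}).
\begin{enumerate}
\item[(i)] Either the conclusion of that theorem holds, or $O$ lies in an unbounded connected subset of $\cS$. This is true even without \eqref{rv}.
\item[(ii)] Fix $a,f,g$, and let $\mathcal W\subset C(\Ob)$ be the open set of those $b$ that satisfy $(A_+)$ and $(A_-)$ (respectively $(A_+)$). There is an open dense subset $\mathcal W_0$ of $\mathcal W$, containing every $b\in\mathcal W$ that satisfies $(R_b)$, such that the conclusion holds for all $b\in\mathcal W_0$ (with the prescribed sign of $\int_\Omega b$ in the Neumann case).
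\end{enumerate}
\end{theorem}

Our last result concerns positivity. It uses neither \eqref{rv} nor $(R_b)$.

\begin{theorem}\label{T4}
Assume $(A_+)$. All points of $\cS\setminus\{O\}$ with $\lambda\geq0$ satisfy $u\gg0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $f(s)/s$ is nonincreasing and $f(s)/s^q$ is nondecreasing for some $q\in[q_0,1)$. Here $q_0\in(0,1)$ depends only on $\Omega,\cB,a,b,g$.
\item[(ii)] $b\geq0$, $g\geq0$, $f(s)=s^q$, and every nontrivial solution of $-\Delta v=av^q$, $\cB v=0$, is positive.
\end{enumerate}
The same holds for $\lambda\leq0$, with $(A_-)$ and $-a$ in place of $(A_+)$ and $a$.
\end{theorem}

Case (i) allows $b$ to change sign. Case (ii) is the positivity criterion of \cite{KRQU}, now without condition (a).

\begin{rem}
(i) The range $p<p_S$ in Theorem \ref{T1} is optimal. Let $\Omega$ be a ball, $N>2$, $\cB u=u$, $b\equiv1$ and $g(s)=s^p$ with $p\geq p_S$. Then Pohozaev's identity excludes positive solutions for $\lambda=0$.

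(ii) The only signs not covered in the Neumann case are $\int_\Omega a=0\leq\int_\Omega b$, and there a loop need not exist. Let $\int_\Omega a=0$, $b\equiv1$, $f(s)=s^q$ and $g(s)=s^p$, with $q$ close to $1$. Any point of $\cS\setminus\{O\}$ is positive by Theorem \ref{T4}. Testing $(P)$ with $u^{-q}$ gives $-q\int_\Omega u^{-q-1}|\nabla u|^2=\int_\Omega u^{p-q}$, which is absurd. So $\cS=\{O\}$.

(iii) We have not been able to decide whether, under \eqref{rv}, the loop exists for \emph{every} $b\in\mathcal W$. For $b\notin\mathcal W_0$ we only prove the alternative of Theorem \ref{T3}(i).
\end{rem}

The plan of regularizing $f$ and passing to the limit in the bifurcating continua comes from \cite{RQU1,KRQU}. We add two main ingredients. The first is to split $O$ into two points before taking the limit. This prevents the continua from collapsing and leads to (L1).

The second is the {\it a priori} bound of Theorem \ref{apriori}. Such bounds were obtained in restricted ranges of $p$ by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} and by Amann and L\'opez-G\'omez \cite{ALG}. The whole subcritical range was reached by Chen and Li \cite{CL} for weights with nondegenerate zeros, and by Du and Li \cite{DL}, who prescribe the profile of $b^-$ as well as that of $b^+$; see \cite{RMV} for Pucci's operator. L\'opez-G\'omez and Sampedro \cite{LGS} need no profile when $p<\frac{N+1}{N-1}$, and ask whether profiles are needed up to $p_S$. Theorem \ref{apriori} shows that the profile of $b^-$ is not.

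\section{Preliminaries and examples}

For a ball $B$, let $\lambda_B$ be the first Dirichlet eigenvalue of $-\Delta$ in $B$. Let $\phi_B\geq0$ be the eigenfunction with $\|\phi_B\|=1$, extended by zero. The first lemma is a form of the sweeping principle.

\begin{lem}\label{sweep}
Let $\mu>\lambda_B$, $m>0$, and let $u\in W^{2,k}(B)$, $k>N$, satisfy $u>0$ on $\overline B$. If $-\Delta u\geq\mu u$ in $B\cap\{u<m\}$, then $u\geq m\phi_B$ in $B$. In particular, $-\Delta u\geq\mu u$ cannot hold in the whole of $B$.
\end{lem}

\begin{proof}
Let $t$ be the largest number with $u\geq t\phi_B$. Then $u-t\phi_B$ vanishes at some point of $B$. If $t<m$, then $u<m$ near that point, so that $-\Delta(u-t\phi_B)\geq(\mu-\lambda_B)u>0$ there. This contradicts the strong maximum principle. For the last assertion let $m\to\infty$.
\end{proof}

We use the following classical facts, see \cite{Na,Wh}.
\begin{itemize}
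\item[(C1)] If $F$ is a compact proper subset of a connected, locally compact metric space, then every component of $F$ meets the boundary of $F$.
\item[(C2)] A sequence of continua in a compact metric space has a subsequence that converges in the Hausdorff distance to a continuum.
\item[(C3)] A continuum containing two points contains a minimal continuum containing both.
\item[(C4)] If two points lie in different components of a compact metric space, then the space is a union of two disjoint compact sets, each containing one of the points.
\end{itemize}
The next lemma is also classical; see \cite{Al} for the use of such statements in bifurcation theory.

\begin{lem}\label{irr}
Let $K$ be a minimal continuum containing two distinct points $O^+$ and $O^-$. Then $K\setminus\{O^+,O^-\}$ is connected. If $z\neq O^\pm$ and $K\setminus\{z\}$ is a union of two disjoint nonempty open sets, then neither of them contains both $O^+$ and $O^-$.
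\end{lem}

\begin{proof}
Suppose that $K\setminus\{O^+,O^-\}$ is a union of disjoint nonempty open sets $U_1,U_2$. Each $U_i\cup\{O^+,O^-\}$ is a compact proper subset of $K$. By minimality and (C4), it splits into disjoint compact sets $F_i^+\ni O^+$ and $F_i^-\ni O^-$. Then $F_1^+\cup F_2^+$ and $F_1^-\cup F_2^-$ disconnect $K$, a contradiction. For the second assertion, if $U$ is one of the two sets, then $U\cup\{z\}$ is a proper subcontinuum of $K$.
\end{proof}

\begin{lem}\label{dense}
The weights satisfying $(R_b)$ are dense in $C(\Ob)$.
\end{lem}

\begin{proof}
The smooth functions $b$ with $\dn{b}=0$ on $\partial\Omega$ are dense, as one sees by applying the Neumann heat semigroup. By Sard's theorem, we can subtract an arbitrarily small constant so that $\nabla b\neq0$ wherever $b=0$. Now take $\rho=b$ and $\beta=\gamma=1$.
\end{proof}

\begin{rem}
(i) The weights of \cite{KRQU,RQU2} satisfy $(R_b)$, with $\rho$ the signed distance to $\partial\{b>0\}$. Here, as in \cite{ALG}, the factor $\beta$ is understood to be continuous up to $\partial\{b>0\}$. For $N=3$ and $\gamma=1$, the range $p<5/2$ of \cite{KRQU} becomes $p<5$.

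(ii) Theorem \ref{T1} applies to $f(s)=s^q(2+\sin\frac1s)$, which \cite{KRQU} mentions as lying outside its scope. Theorems \ref{T1} and \ref{T2} apply to $f(s)=s\log(1+\frac1s)$ and $g(s)=s^p\log(2+s)$. Condition (b) of the introduction implies \eqref{rv} and \eqref{ro}.
\end{rem}

\section{Regularization scheme and global bifurcation}

For $0<\eps\leq1$ put $f_\eps(s)=\min\{f(s),s/\eps\}$, and let $f_0=f$. Then $f_\eps(s)=s/\eps$ for small $s$, and $f_\eps\to f$ locally uniformly as $\eps\to0$. Consider
\[
\begin{cases}
-\Delta u+\eps u=\lambda a(x)f_\eps(u^+)+b(x)g(u^+) & \text{in }\Omega,\\
\cB u=0 & \text{on }\partial\Omega.
\end{cases}
\leqno{(P_\eps)}
\]
We identify $(P_0)$ with $(P)$. The term $\eps u$ allows us to treat both boundary conditions together, whatever the sign of $\int_\Omega a$.

Let $\eps>0$. Testing with $u^-$ shows that every solution of $(P_\eps)$ is nonnegative. The right-hand side is $u$ times a bounded function, so nontrivial solutions are positive. Let $\cS_\eps$ be the closure in $X$ of the set of nontrivial solutions, and put $\cS_0=\cS$.

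The problem $-\Delta\phi+\eps\phi=\mu a\phi$, $\cB\phi=0$, has exactly two eigenvalues with a nonnegative eigenfunction, and they satisfy $\mu_\eps^-<0<\mu_\eps^+$ \cite[Chapter 9]{LG}. Lemma \ref{sweep}, applied in balls where $\pm a>0$, shows that $\mu^\pm_\eps$ are bounded in $\eps$. Hence
\[
\lambda_\eps^\pm:=\eps\mu_\eps^\pm\to0\quad\text{as }\eps\to0 .
\]
Dividing $(P_\eps)$ by $\|u\|$ and letting $\|u\|\to0$, we see that $(\lambda,0)\in\cS_\eps$ is possible only for $\lambda=\lambda_\eps^\pm$.

\begin{lem}\label{basic}
\textup{(i)} Under $(A_+)$ there is $\Lambda>0$ such that $\cS_\eps\subset\{\lambda\leq\Lambda\}$ for all $\eps\in[0,1]$. The same $\Lambda$ serves for all weights close to $b$ in $C(\Ob)$. Under $(A_-)$ the analogous lower bound holds.

\textup{(ii)} If $\eps_n\geq0$, $\eps_n\to0$, and $z_n\in\cS_{\eps_n}$ is a bounded sequence, then a subsequence converges to a point of $\cS$.
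\end{lem}

\begin{proof}
(i) Take a ball $B\Subset\Omega$ in which $a\geq a_0>0$ and $b\geq b_0>0$. Choose $s_1$ with $b_0g(s)\geq(\lambda_B+2)s$ for $s\geq s_1$. On $(0,s_1]$ we have $|bg(s)|\leq Cs$ and $f_\eps(s)\geq cs$, with $C,c>0$ independent of $\eps$. So for $\Lambda$ large,
\begin{equation}\label{ineq}
\lambda a(x)f_\eps(s)+b(x)g(s)-\eps s\geq(\lambda_B+1)s\quad\text{for }x\in B
\end{equation}
holds for all $s>0$ and $\lambda\geq\Lambda$. Lemma \ref{sweep} gives the bound. The constant $\Lambda$ depends on $b$ only through $b_0$ and $\|b\|$.

(ii) By $W^{2,k}$ estimates, a subsequence of $z_n=(\lambda_n,u_n)$ converges to a solution $(\lambda,u)$ of $(P)$. If $\lambda=0$ there is nothing more to prove. Let, say, $\lambda>0$, and take any ball $B\Subset\{a>0\}$. For large $n$ we have $u_n>0$ on $\overline B$, because $\lambda_\eps^\pm\to0$. Since $f_\eps(s)/s=\min\{f(s)/s,1/\eps\}$, there is $m>0$ such that \eqref{ineq} holds with $(\lambda_n,\eps_n)$ for $0<s\leq m$ and all large $n$. Lemma \ref{sweep} gives $u_n\geq m\phi_B$. Hence $u>0$ in $B$.
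\end{proof}

We use Rabinowitz's theorem \cite{Ra} in the following form, see \cite{LS}. Let $E$ be a Banach space and $T:\R\times E\to E$ be completely continuous, with $T(\lambda,0)=0$. Let $\Sigma$ be the closure of $\{(\lambda,u):u=T(\lambda,u),\ u\neq0\}$. Suppose that $\lambda_1<\lambda_2$, that $(\lambda_i,0)\notin\Sigma$, and that the maps $T(\lambda_i,\cdot)$ have different fixed point indices at $0$. Put $J=[\lambda_1,\lambda_2]\times\{0\}$. Then the component of $\Sigma\cup J$ containing $J$ is unbounded or contains a point $(\lambda,0)\notin J$.

\begin{prop}\label{global}
Assume $(A_+)$ and let $0<\eps\leq1$. Then $(\lambda_\eps^+,0)\in\cS_\eps$, and the component of $\cS_\eps$ through this point is unbounded or contains $(\lambda_\eps^-,0)$.
\end{prop}

\begin{proof}
Write $(P_\eps)$ as $u=T(\lambda,u)$ in $C(\Ob)$ by inverting $-\Delta+\eps$. Take $\lambda_1=0$ and $\lambda_2=\Lambda+1$. Since $T(0,u)=o(\|u\|)$, the index at $\lambda_1$ is $1$.

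At $\lambda_2$, add a constant $t\geq0$ to the right-hand side of $(P_\eps)$. A nontrivial solution would be positive in $\Omega$, which is excluded by \eqref{ineq} and Lemma \ref{sweep}. For $t>0$, $u=0$ is not a solution either. So the index at $\lambda_2$ is $0$.

Rabinowitz's theorem applies. The segment $J$ meets $\cS_\eps$ at most at $(\lambda_\eps^+,0)$, and the claim follows.
\end{proof}

\section{A priori bounds}

Without information on $b^-$, a blow-up limit at a zero of $b$ solves an equation on one side of a hyperplane, and is merely subharmonic on the other side. The next result shows that this is enough. The use of moving planes, with translations along the planes to recover compactness, follows Du and Li \cite{DL}, who have an equation in all of $\R^N$.

\begin{prop}\label{LA}
Let $p>1$ and $\gamma>0$. Let $D=\{y\in\R^N:y_N>\sigma\}$ with $\sigma\in[-\infty,\infty]$, and $\sigma=-\infty$ if $N=1$. Suppose that $v\in H^1_{\rm loc}(\R^N)$, $0\leq v\leq1$, $v=0$ outside $D$, and
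\[
-\Delta v\leq(y_1^+)^\gamma v^p\ \text{ in }\R^N,\quad\text{with equality in }D^+:=D\cap\{y_1>0\}.
\]
Then $v=0$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the class of all such pairs $(v,D)$. It is invariant under translations in $y'=(y_2,\dots,y_N)$. By Caccioppoli's inequality, every sequence in $\mathcal F$ has a subsequence along which $\sigma$ converges and $v$ converges in $L^1_{\rm loc}$, with limit in $\mathcal F$. In $D^+$, $v$ is a classical solution, so it is either zero or strictly positive there. We shall use the following fact:
\begin{equation}\label{PL}
\begin{gathered}
\text{a bounded subharmonic function $w\geq0$ on $\R^N$}\\
\text{that vanishes on a half-space is zero.}
\end{gathered}
\end{equation}
Indeed, the mean value inequality on large balls gives $\sup w\leq\frac12\sup w$.

\emph{Step 1: the reflected difference.} For $t>0$ put $v^t(y)=v(2t-y_1,y')$ and $z=(v-v^t)^+\mathbf 1_{\{y_1<t\}}$. Then $z\in H^1_{\rm loc}(\R^N)$, and $z$ vanishes outside the convex set $D\cap\{y_1<t\}$. In this set,
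\begin{equation}\label{refl}
-\Delta(v-v^t)\leq(y_1^+)^\gamma v^p-(2t-y_1)^\gamma(v^t)^p,
\end{equation}
and $2t-y_1>y_1^+$. Test \eqref{refl} with $\varphi\min\{z/\delta,1\}$, where $0\leq\varphi\in C_c^\infty(\R^N)$, and let $\delta\to0$. This gives
\begin{equation}\label{Vz}
-\Delta z\leq Vz\ \text{ in }\R^N,\qquad V:=p\,(y_1^+)^\gamma v^{p-1}\mathbf 1_{\{z>0\}} .
\end{equation}
In particular, $z$ is subharmonic in $\{y_1<0\}$. Let $S$ be the essential supremum of $z$ over $\{-1<y_1<t\}$. Applying \eqref{PL} to $(z-S)^+$, we get $z\leq S$ in $\R^N$.

\emph{Step 2: $z=0$ for all $t>0$.} Let $T$ be the supremum of all $\tau\geq0$ such that $z=0$ for every $t\in(0,\tau]$ and every member of $\mathcal F$. Suppose $T<\infty$. Then there are $t_n\to T$ and $(v_n,D_n)\in\mathcal F$ for which, with the obvious notation, $S_n>0$. Choose Lebesgue points $y^n$ of $z_n$ with $-1<y^n_1<t_n$ and $z_n(y^n)>\frac34S_n$. After translations in $y'$, the sequence $y^n$ is bounded. We may assume that $v_n\to v$ a.e., with $(v,D)\in\mathcal F$, and that $v_n^{t_n}\to v^T$ a.e.

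We claim that $V_n\to0$ a.e. Since $V_n$ vanishes outside $\{0<y_1<t_n\}$, it suffices to consider points $y$ with $0<y_1<T$. If $v(y)=0$, the claim is clear. Otherwise $y\in D^+$ and $v>0$ in $D^+$. By the definition of $T$, we have $v^T-v\geq0$ in $D^+\cap\{y_1<T\}$. By \eqref{refl} this function is strictly superharmonic there, hence strictly positive. So $z_n(y)=0$ for large $n$, and the claim follows.

The $V_n$ are uniformly bounded, so $V_n\to0$ in $L^N_{\rm loc}$. Fix $R$ so large that at most two thirds of the ball $B_R(y^n)$ lie in $\{y_1<t_n\}$, for all $n$. By \eqref{Vz}, $-\Delta(z_n/S_n)\leq V_n$. The mean value inequality gives
\[
\frac34<\frac{z_n(y^n)}{S_n}\leq\frac1{|B_R|}\int_{B_R(y^n)}\frac{z_n}{S_n}+C_R\|V_n\|_{L^N(B_R(y^n))}\leq\frac23+o(1).
\]
This contradiction shows that $T=\infty$.

\emph{Step 3: conclusion.} By Step 2, $v$ is nondecreasing in $y_1$ in $D^+$. Take $0\leq\varphi\in C_c^\infty(D^+)$ and test the equation with $\varphi(\cdot-je_1)$, $j>0$. We get $j^\gamma\int v^p\varphi\leq\int|\Delta\varphi|$. Letting $j\to\infty$, we find $v=0$ in $\{y_1>0\}$. Then $v$ is subharmonic, and $v=0$ by \eqref{PL}.
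\end{proof}

The next result is of a known type. We include the moving spheres argument, which follows Li and Zhang \cite{LZ}.

\begin{prop}\label{LB}
Let $\gamma\geq0$ and $1<p<p_S$. The only bounded solution $v\geq0$ of $-\Delta v=|y_1|^\gamma v^p$ in $\R^N$ is $v=0$.
\end{prop}

\begin{proof}
For $N\leq2$, nonnegative superharmonic functions are constant. Let $N>2$ and suppose $v>0$. The Kelvin transform $v_R(y)=(R/|y|)^{N-2}v(R^2y/|y|^2)$ satisfies
\[
-\Delta v_R=(R/|y|)^{\nu}|y_1|^\gamma v_R^p,\qquad\nu=N+2+2\gamma-p(N-2)>0 .
\]
We claim that $v_R\leq v$ in $\{|y|\geq R\}$ for all $R>0$. The function $|y|^{(N-2)/2}v(y)$ is radially increasing for $|y|\leq r_0$, if $r_0$ is small. Also $v\geq c|y|^{2-N}$ for $|y|\geq r_0$, by superharmonicity. Since $v_R\leq(R/|y|)^{N-2}\sup v$, the claim holds for small $R$.

Suppose it holds for all $R\leq R_0$. Then $w=v-v_{R_0}\geq0$ is superharmonic and not harmonic in $\{|y|>R_0\}$. Hence $w>0$ there, its radial derivative is positive on $\{|y|=R_0\}$, and $\liminf_{|y|\to\infty}|y|^{N-2}w>0$. For $R$ slightly larger than $R_0$, the radial derivative of $v-v_R$ is still positive in a fixed thin annulus around $\{|y|=R_0\}$. Beyond this annulus, $|y|^{N-2}(v_R-v_{R_0})\to0$ uniformly as $R\to R_0$. So the claim holds for such $R$, and therefore for all $R$.

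Taking $R^2=|y|$, we obtain $v(y)\geq c|y|^{-(N-2)/2}$ for $|y|\geq1$. In the ball $B_R(2Re_1)$ this yields $-\Delta v\geq cR^{\gamma-(p-1)(N-2)/2}v$. The exponent is larger than $-2$, so Lemma \ref{sweep} is contradicted for large $R$.
\end{proof}

\begin{theorem}\label{apriori}
Assume \eqref{rv}, $(R_b)$ and $b^+\not\equiv0$. For every $\Lambda>0$, the solutions of $(P)$ with $|\lambda|\leq\Lambda$ are bounded in $C(\Ob)$.
\end{theorem}

\begin{proof}
We use the blow-up method of Gidas and Spruck \cite{GS}. Suppose that $(\lambda_n,u_n)$ are solutions with $|\lambda_n|\leq\Lambda$ and $M_n=\|u_n\|\to\infty$. Put $\Omega_+=\{x\in\Omega:b(x)>0\}$.

\emph{Step 1: there are $x_n\in\overline{\Omega_+}$ with $u_n(x_n)/M_n\to1$} (compare \cite[Theorem 4.1]{ALG}). By \eqref{cc}, $g$ is bounded below and $\max_{[0,M_n]}f=o(M_n)$. So $-\Delta u_n\leq\delta_nM_n$ in $\Omega\setminus\overline{\Omega_+}$, with $0<\delta_n\to0$. Take $\eta\in C_c^\infty(\Omega_+)$ with $\int\eta=|\Omega|$, and solve $-\Delta\zeta=1-\eta$, $\dn{\zeta}=0$.

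Let $x_n$ be a maximum point of $w_n=u_n-2\delta_nM_n\zeta$ on $\Ob$. Then $u_n(x_n)/M_n\to1$. In particular, $x_n\notin\partial\Omega$ in the Dirichlet case, for large $n$. Since $-\Delta w_n<0$ outside $\overline{\Omega_+}$, the strong maximum principle and Hopf's lemma give $x_n\in\overline{\Omega_+}$.

\emph{Step 2: rescaling.} We may assume $x_n\to x_0$. Near $x_0$ write $b^+=\beta(\rho^+)^\gamma$ as in $(R_b)$; if $b(x_0)>0$, take $\beta=b$ and $\rho=\gamma=1$. Let $t_n=\rho(x_n)\geq0$, and define $\ell_n>0$ by
\[
\ell_n^2\,(t_n+\ell_n)^\gamma\,g(M_n)=M_n .
\]
Then $\ell_n\to0$. We may assume $\ell_n/(t_n+\ell_n)\to\theta\in[0,1]$. If $\theta>0$, then $\rho(x_0)=0$.

After a rotation, there is a smooth chart $\Psi$ with $\Psi(0)=x_0$ and $D\Psi(0)=I$ in which, if $x_0\in\partial\Omega$, the domain $\Omega$ is given by $\xi_N>0$. Let $\xi^n=\Psi^{-1}(x_n)$. Put $d_n=\xi^n_N/\ell_n$ if $x_0\in\partial\Omega$, and $d_n=\infty$ otherwise. We may assume $d_n\to d\in[0,\infty]$. For $y_N\geq-d_n$ set
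\[
X_n(y)=\Psi(\xi^n+\ell_ny),\qquad v_n(y)=u_n(X_n(y))/M_n .
\]
Uniformly on bounded sets,
\[
\frac{\rho(X_n(y))}{t_n+\ell_n}\to L(y):=1-\theta+\theta\,\nabla\rho(x_0)\cdot y .
\]
By the uniform convergence theorem for regularly varying functions \cite[Theorem 1.5.2]{BGT}, $g^+(M_ns)/g(M_n)\to s^p$ uniformly for $s\in[0,1]$. The terms $\lambda_naf(u_n)$ and $bg^-(u_n)$ tend to $0$ uniformly after multiplication by $\ell_n^2/M_n$. Hence, on bounded subsets of $\{y_N>-d_n\}$,
\begin{equation}\label{resc}
-\operatorname{div}(A_n\nabla v_n)=Kv_n^p-m_n+o(1),\qquad K:=\beta(x_0)(L^+)^\gamma,
\end{equation}
where $A_n\to I$ and $o(1)\to0$ uniformly. The function $m_n\geq0$ comes from $b^-g^+(u_n)$. It vanishes wherever $\rho(X_n)>0$, and we know nothing else about it.

If $d<\infty$, we extend $v_n$ across $\{y_N=-d_n\}$. In the Dirichlet case we extend by zero, and the extension satisfies $-\operatorname{div}(A_n\nabla v_n)\leq Kv_n^p+o(1)$. In the Neumann case we reflect evenly. Then \eqref{resc} holds weakly across the hyperplane, with reflected coefficients, and from now on $K$ denotes its even extension from $\{y_N\geq-d\}$.

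In all cases $0\leq v_n\leq1$ and $-\operatorname{div}(A_n\nabla v_n)\leq C$ on bounded sets. By Caccioppoli's inequality, a subsequence converges to some $v$, weakly in $H^1_{\rm loc}(\R^N)$ and strongly in $L^2_{\rm loc}$. The local estimate for subsolutions \cite[Theorem 8.17]{GT} gives
\[
v_n(0)\leq C\big(r^{-N/2}\|v_n\|_{L^2(B_r)}+r^2\big),\qquad0<r\leq1 .
\]
Since $v_n(0)\to1$, a small $r$ shows that $v\not\equiv0$.

Let $D=\{y_N>-d\}$ in the Dirichlet case and $D=\R^N$ in the Neumann case. Then $v=0$ outside $D$, and $-\Delta v\leq Kv^p$ in $\R^N$. Equality holds in any open subset of $D$ on whose compact subsets $m_n$ eventually vanishes.

\emph{Step 3: the limit problems.} By $(R_b)$, one of the following cases occurs. In each of them we normalize $K$ by a rigid motion and a dilation.

(1) $\theta=0$. Then $K$ is a positive constant, and $v$ solves $-\Delta v=Kv^p$ in $D$. If $D=\R^N$, this contradicts Proposition \ref{LB}. Otherwise $v$ is a bounded positive solution in a half-space that vanishes on its boundary. No such solution exists for $1<p<p_S$, by \cite{GS}; see also \cite[Theorem 8.2]{QS}.

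(2) $\theta>0$, and either $d=\infty$ or $\frac{\partial\rho}{\partial\mathbf n}(x_0)=0$. Then $L$ is a nonconstant affine function, which is independent of $y_N$ if $d<\infty$. Equality holds in $D\cap\{L>0\}$. This contradicts Proposition \ref{LA}.

(3) $\theta>0$, $d<\infty$, and $\rho=0$ on $\partial\Omega$ near $x_0$. Since $x_0\in\overline{\Omega_+}$, we have $\rho>0$ in $\Omega$ near $x_0$. So $m_n=0$, and $L$ is a positive multiple of $y_N+d$. In the Dirichlet case we contradict Proposition \ref{LA}, applied with $\sigma=-\infty$ and with $y_N+d$ in the role of $y_1$. In the Neumann case $-\Delta v=c|y_N+d|^\gamma v^p$ in $\R^N$, contradicting Proposition \ref{LB}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}

\subsection{Separating the two ends}
By \emph{Case I} and \emph{Case II} we mean the hypotheses of Theorems \ref{T1} and \ref{T2} respectively, without \eqref{rv} and $(R_b)$. For $\eps\geq0$ and $z=(\lambda,u)$, define
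\[
\chi_\eps(z)=\lambda\ \text{ in Case I},\qquad
\chi_\eps(z)=\lambda\frac{\|f_\eps(u)\|}{\|u\|}-\kappa\ \text{ in Case II},
\]
where $\kappa>0$ is chosen below. In Case II we set $\chi_\eps(\lambda,0)=\lambda/\eps-\kappa$ for $\eps>0$. Then $\chi_\eps$ is continuous on $\cS_\eps\setminus\{O\}$. Note that $O\notin\cS_\eps$ for $\eps>0$.

\begin{lem}\label{sep}
There are $\kappa,r,\eps_0>0$ such that $\chi_\eps$ has no zero in $\cS_\eps\cap\{0<|z|\leq r\}$ for $0\leq\eps\leq\eps_0$, and $\chi_\eps(\lambda_\eps^+,0)>0$ for $0<\eps\leq\eps_0$.
\end{lem}

\begin{proof}
We use the estimate $\osc v\leq C_0\|\Delta v\|$, valid when $\dn{v}=0$ on $\partial\Omega$.

\emph{Case I.} We must exclude solutions of $-\Delta u+\eps u=bg(u)$ with $0<\|u\|\leq r$. In the Dirichlet case they satisfy $\|u\|\leq C\|g(u)\|$, which is impossible for small $r$.

In the Neumann case, the maximum principle gives $\eps\|u\|\leq\|b\|\|g(u)\|$. Hence $\osc u\leq2C_0\|b\|\|g(u)\|$, and
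\[
\osc g(u)\leq\eta\|g(u)\|,\qquad\eta:=2C_0\|b\|\max_{[0,r]}|g'| .
\]
Since $g'(0)=0$, we have $\eta\to0$ as $r\to0$. For small $r$ we reach the contradiction
\[
0\leq\eps\int_\Omega u=\int_\Omega bg(u)\leq\|g(u)\|\Big(\int_\Omega b+\eta\int_\Omega|b|\Big)<0 .
\]
(For periodic ODEs, smoothness at $0$ and conditions like \eqref{ro} are used for a similar purpose in \cite{BFZ}.)

\emph{Case II.} Choose $\eta\in(0,1)$ with $2\eta\int_\Omega|a|\leq-\int_\Omega a$. Then
\begin{equation}\label{aF}
\int_\Omega aF\leq\frac12\int_\Omega a<0\quad\text{whenever }1-\eta\leq F\leq1 .
\end{equation}
By \eqref{ro}, there are $\delta\in(0,\eta]$ and $r_0>0$ such that $f(s')\geq(1-\eta)f(s)$ whenever $s,s'\in[(1-\delta)m,m]$ and $0<m\leq r_0$. Every $f_\eps$ has the same property. Put $\kappa=\delta/(2C_0\|a\|)$. Choose $r\leq r_0$ and $\eps_0$ so small that $\omega:=\eps_0+\|b\|\sup_{0<s\leq r}g(s)/s$ satisfies
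\[
2C_0\omega\leq\delta,\qquad2\omega|\Omega|<-\kappa\int_\Omega a .
\]
Suppose that $0<\|u\|\leq r$ and $\chi_\eps(\lambda,u)=0$. Then $v=u/\|u\|$ satisfies
\[
-\Delta v=\kappa aF+e,\qquad F=f_\eps(u)/\|f_\eps(u)\|,\quad\|e\|\leq\omega .
\]
So $\osc v\leq\delta$, and hence $1-\eta\leq F\leq1$. Integrating and using \eqref{aF}, we get $0\leq\frac\kappa2\int_\Omega a+\omega|\Omega|<0$, a contradiction.

It remains to consider the points $(\lambda_\eps^\pm,0)$, where $\chi_\eps=\mu_\eps^\pm-\kappa$. We only need to show $\mu_\eps^+>\kappa$. Otherwise the eigenfunction $\phi\geq0$ with $\|\phi\|=1$ has $\osc\phi\leq\delta$, so $\int_\Omega a\phi<0$ by \eqref{aF}. But $\mu_\eps^+\int_\Omega a\phi=\eps\int_\Omega\phi>0$.
\end{proof}

When $\lambda=0$, nontrivial solutions of $(P)$ are positive by the strong maximum principle. In Case II there are none. Indeed, testing with $1/g(u)$ gives
\[
0\leq\int_\Omega b=-\int_\Omega g'(u)\,g(u)^{-2}|\nabla u|^2 .
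\]
So $u$ would be a positive constant, which forces $b\equiv0$.

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
Let $Y=X$ in Case I, and $Y=\{(\lambda,u)\in X:\lambda\geq0\}$ in Case II. Let $\cK$ be the component of $\cS\cap Y$ containing $O$.

\begin{prop}\label{main}
If $\cK$ is bounded, then the conclusion of Theorem \ref{T1} holds in Case I, and that of Theorem \ref{T2} holds in Case II.
\end{prop}

\begin{proof}
\emph{Step 1: approximating continua.} Let $\cK\subset\{|z|<R\}$. Let $\cK_\eps$ be the component of $\cS_\eps\cap Y$ containing $z_\eps^+=(\lambda_\eps^+,0)$. We claim that $\cK_\eps\subset\{|z|<R\}$ for small $\eps$. Otherwise (C1) gives $\eps_n\to0$ and continua in $\cK_{\eps_n}\cap\{|z|\leq R\}$ joining $z_{\eps_n}^+$ to $\{|z|=R\}$. Their union is relatively compact by $W^{2,k}$ estimates. By (C2) and Lemma \ref{basic}(ii), a subsequence converges to a continuum in $\cS\cap Y$ joining $O$ to $\{|z|=R\}$. This contradicts the choice of $R$.

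So $\cK_\eps$ is a continuum. In Case I it contains $z_\eps^-:=(\lambda_\eps^-,0)$, by Proposition \ref{global}. In Case II it contains a point $z_\eps^-$ with $\lambda=0$, by Proposition \ref{global} and (C1). In this case $O$ is the only point of $\cS$ with $\lambda=0$, so Lemma \ref{basic}(ii) gives $z_\eps^-\to O$. In both cases,
\[
z_\eps^\pm\to O\quad\text{and}\quad\pm\chi_\eps(z_\eps^\pm)>0 .
\]

\emph{Step 2: splitting the origin.} Put $\vartheta_\eps(z)=(r-|z|)^+\operatorname{sign}\chi_\eps(z)$. By Lemma \ref{sep}, $\vartheta_\eps$ is continuous on $\cK_\eps$. Hence its graph $\widehat\cK_\eps\subset X\times\R$ is a continuum. By (C2), along some sequence $\eps_n\to0$ these graphs converge to a continuum $\widehat\cK$. By Step 1, $\widehat\cK$ contains the two distinct points $O^\pm=(O,\pm r)$.

Let $(z,\vartheta)\in\widehat\cK$ be the limit of points $(z_n,\vartheta_{\eps_n}(z_n))$. Then $z\in\cS\cap Y$. If $z=O$, then $\vartheta=\pm r$. If $z\neq O$, its second component is nonzero, so $\chi_{\eps_n}(z_n)\to\chi_0(z)$. Lemma \ref{sep} then gives $\vartheta=\vartheta_0(z)$. Thus the projection $\pi:\widehat\cK\to\cS$ is injective, except that $\pi(O^+)=\pi(O^-)=O$.

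\emph{Step 3: the loop.} By (C3), choose a minimal continuum $\widehat\cC\subset\widehat\cK$ containing $O^+$ and $O^-$. Put $\cC=\pi(\widehat\cC)$. By Lemma \ref{irr}, $\cC\setminus\{O\}=\pi(\widehat\cC\setminus\{O^+,O^-\})$ is connected. Now let $z\neq O$. A separation of $\cC\setminus\{z\}$ would lift to a separation of $\widehat\cC\setminus\pi^{-1}(z)$ with $O^+$ and $O^-$ on the same side, contradicting Lemma \ref{irr}. This proves (L1).

Let $\mathcal E^\pm=\{z\in\cC:0<|z|\leq r,\ \pm\chi_0(z)>0\}$. By Lemma \ref{sep}, these sets are relatively closed and partition $\cC\cap\{0<|z|\leq r\}$. The part of $\widehat\cC$ where $|z|\leq r$ is the union of the two disjoint compact sets $\pi^{-1}(\mathcal E^\pm)\cup\{O^\pm\}$. It is therefore a proper subset of $\widehat\cC$. By (C1), its components through $O^+$ and $O^-$ reach $\{|z|=r\}$. Projecting them, we obtain (L2).

In Case I, $\mathcal E^\pm\subset\{\pm\lambda>0\}$. In Case II, $\cC\setminus\{O\}\subset\{\lambda>0\}$. Finally, let $\lambda$ be an interior point of the projection of $\cC$ on the $\lambda$-axis. If $\cC$ had only one point over $\lambda$, its removal would disconnect $\cC$, contrary to (L1). So there are at least two. In Case I this applies to $\lambda=0$ and gives a positive solution there.
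\end{proof}

Theorem \ref{T3}(i) follows at once. Under \eqref{rv} and $(R_b)$, the set $\cS\cap Y$ is bounded by Lemma \ref{basic}(i) and Theorem \ref{apriori}. This proves Theorems \ref{T1} and \ref{T2}.

To prove Theorem \ref{T3}(ii), let $\mathcal W_0$ be the interior of the set of those $b\in\mathcal W$ for which $\cK$ is bounded. By Lemma \ref{dense} and Proposition \ref{main}, it suffices to show that $\mathcal W_0$ contains every $b\in\mathcal W$ satisfying $(R_b)$.

Fix such a $b$. By Lemma \ref{basic}(i), there is $\Lambda$ such that $|\lambda|\leq\Lambda$ on $\cS\cap Y$ for all weights near $b$. By Theorem \ref{apriori}, there is $R>0$ such that the problem with weight $b$ has no solution with $|\lambda|\leq\Lambda$ and $\|u\|=R$. The same is true for all weights sufficiently near $b$. Otherwise $W^{2,k}$ estimates would produce such a solution for $b$ in the limit. For these weights the connected set $\cK$ lies in $\{|\lambda|\leq\Lambda,\ \|u\|<R\}$. Hence $b\in\mathcal W_0$. \qed

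\subsection{Proof of Theorem \ref{T4}}
The case $\lambda=0$ was noted above, so let $(\lambda,u)\in\cS$ with $\lambda>0$. Take a ball $B\Subset\Omega$ in which $a\geq a_0>0$ and $b\geq b_0>0$. Then $u>0$ on $\overline B$.

(i) That nonlinearities close to linear ones force positivity was shown for the sublinear problem in \cite{KRQU0}, by a continuity argument. We use an explicit barrier instead. Choose $s_1>0$ with $b_0g(s)\geq(\lambda_B+1)s$ for $s\geq s_1$, and put
\[
C_1=\|b\|\sup_{0<s\leq s_1}\frac{|g(s)|}{s},\qquad\mu=\frac{\lambda_B+1+C_1}{a_0},\qquad A=\mu\|a\|+C_1 .
\]
These constants do not depend on $f$, $\lambda$ or $u$.

If $\lambda f(s_1)\geq\mu s_1$, then $\lambda f(s)\geq\mu s$ on $(0,s_1]$. This gives $-\Delta u\geq(\lambda_B+1)u$ in $B$, contrary to Lemma \ref{sweep}. So $\lambda f(s_1)<\mu s_1$, and by \eqref{cc} there is $m\in(0,s_1)$ with $\lambda f(m)=\mu m$. Put $v=u/m$. In $B\cap\{v<1\}$ we have $-\Delta v\geq(\lambda_B+1)v$, so $v\geq\phi_B$ by Lemma \ref{sweep}. Wherever $v<1$,
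\[
\frac{\lambda f(u)}{m}=\mu\frac{f(mv)}{f(m)}\leq\mu v^q\leq\mu(v+1-q).
\]
We use the former facts in $B$ and the latter outside $B$, and obtain
\[
(-\Delta+A)v\geq A\phi_B-A(1-q)\quad\text{in }\{v<1\}.
\]
Let $w_1,w_2$ solve $(-\Delta+A)w_1=A\phi_B$ and $(-\Delta+A)w_2=A$, with $\cB w_i=0$. Then $w_i\gg0$ and $w_1\leq1$. Put $w=w_1-(1-q)w_2$. On $\{v<w\}\subset\{v<1\}$ we have $(-\Delta+A)(w-v)\leq0$. Testing with $(w-v)^+$ gives $v\geq w$. Finally, choose $q_0<1$ with $w_1-(1-q_0)w_2\gg0$. Then $u\gg0$ for all $q\in[q_0,1)$.

(ii) Here we argue as in \cite{KRQU}. The function $v=\lambda^{-1/(1-q)}u$ is a supersolution of $-\Delta v=av^q$, $\cB v=0$. For small $t>0$, $t\phi_B$ is a weak subsolution and $t\phi_B\leq v$. So there is a solution between them. It is nontrivial, hence positive, and therefore $u\gg0$. \qed

\begin{rem}
Suppose that Theorem \ref{T1} or \ref{T2} applies, and that Theorem \ref{T4} shows all points of $(\cS\cap Y)\setminus\{O\}$ to be positive. This bounded set is then open and, by Lemma \ref{basic}(ii), closed in the set of all nontrivial solutions of $(P)$. Hence the component of nontrivial solutions that contains $\cC\setminus\{O\}$ is bounded and consists of positive solutions.
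\end{rem}

\end{document}
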